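\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\mn}{mn}
\DeclareMathOperator{\sn}{sn}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Many Neighborly 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalai conjectured that, on a logarithmic scale, neighborly simplicial spheres with $n$ vertices are as numerous as all simplicial spheres with $n$ vertices. We prove the corresponding statement for triangulated $3$-manifolds by determining both growth rates: the number of triangulated closed $3$-manifolds with $n$ vertices is $n^{(1/10+o(1))n^2}$, and so is the number of neighborly ones. In particular, in almost every triangulated $3$-manifold almost all pairs of vertices are edges. The manifolds are obtained from singular complexes by attaching many handles, removing the singularities one at a time, and absorbing the edges that are still missing.
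\end{abstract}

\maketitle

\section{Introduction}

Kalai \cite{Ka} invented squeezed balls in order to count triangulated spheres. His construction was later extended by Juhnke-Kubitzke and Nagel \cite{JN} to squeezed complexes, which lead from a singular complex to a ball through complexes that are less and less singular. In this paper we return to the counting problem from which the subject started, and we solve its analog for $3$-manifolds.

Let $s(d,n)$ be the number of simplicial $(d-1)$-spheres on $n$ labeled vertices. For fixed $d\ge 4$ one has
\[
2^{\Omega(n^{\lfloor d/2\rfloor})}\le s(d,n)\le 2^{O(n^{\lfloor d/2\rfloor}\log n)}.
\]
The lower bound is due to Kalai for odd $d$ and to Nevo, Santos and Wilson \cite{NSW} for even $d$. The upper bound was deduced in \cite{Ka} from Stanley's Upper Bound Theorem \cite{St}. The spheres that are extremal in that theorem are the neighborly ones, and Kalai \cite[Section 6.3]{Ka} conjectured that their number $\sn(d,n)$ satisfies
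\[
\lim_{n\to\infty}\frac{\log \sn(d,n)}{\log s(d,n)}=1 .
\]
Novik and Zheng \cite{NZ} used differences of squeezed balls to construct $2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$ neighborly spheres for $d\ge5$. We refer to their survey \cite{NZ-survey} for a discussion of the gap between the two bounds and of the conjecture.

For $d=4$ the upper bound applies to all triangulated closed $3$-manifolds, and the extremal objects are again the neighborly ones, that is, those whose graph is complete. So both problems make sense in this larger class. Let $\m(n)$ be the number of triangulated closed $3$-manifolds on $n$ labeled vertices, and let $\mn(n)$ be the number of neighborly ones. Our main result (see Theorem~\ref{thm:main}) states that
\[
\log \mn(n)\ \sim\ \log \m(n)\ \sim\ \frac{1}{10}\,n^2\log n .
\]
Thus the analog of Kalai's conjecture is true for $3$-manifolds, and the common growth rate is explicit. Since $n!$ is negligible here, the same holds for isomorphism classes. It also follows that a uniformly random triangulated $3$-manifold is almost neighborly (see Corollary~\ref{cor:typical}). We do not settle either problem for spheres: our manifolds owe their abundance to quadratically many handles.

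Let us compare this with earlier work on manifolds. Walkup \cite{Wa} showed that every closed $3$-manifold has a neighborly triangulation. The order $n^2\log n$ of $\log\m(n)$ is not surprising, because there are $n^{cn^2}$ triangulated surfaces for a small $c>0$ and suitable $n$ \cite{GG}, and one can multiply them by a triangle. These products are far from being neighborly. When triangulations are counted by the number $N$ of tetrahedra and need not be simplicial complexes, Burton \cite{Bu} obtained the order $\exp(\Theta(N\log N))$, and Chapuy and Perarnau \cite{CP} found the sharp rate $N^{N/6}$, up to labelings and exponential factors, for colored triangulations of orientable $3$-manifolds. In our setting the handles have to be fitted into a simplicial complex with only about $\sqrt{2N}$ vertices, in which every pair of vertices is used exactly once.

The upper bound (see Theorem~\ref{thm:upper}) combines two known ideas. As in the theory of locally constructible manifolds \cite{DJ,BZ}, most gluings are forced by earlier ones. The remaining ones are counted by averaging over vertex orders, following Bagchi and Datta \cite{BaD}, and the constant comes from an inequality of Burton, Datta, Singh and Spreer \cite{BDSS}.

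The main work is the lower bound. A handle between two facets needs ten new edges, consumes two facets and creates twelve. If the facets can be paired almost freely, round after round, then there is room for about $n^2/20$ handles, each contributing a factor of about $n^2$. We realize this by starting with an edge-disjoint union of many small spheres, which is singular at its vertices, and pairing facets by means of hypergraph matchings. The singularities are removed by an operation that is a relative of the vertex folding of Basak and Swartz \cite{BS}. Finally, the missing edges are inserted by flips in spheres that were set aside for this purpose. These spheres are built by sewing in the manner of Walkup \cite{Wa} and Shemer \cite{Sh}. The idea of keeping an algebraically placed absorbing structure in reserve comes from design theory, see \cite{Ke}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the results that we quote. The upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:pinched} contains the operations and the special spheres that we need. In Section~\ref{sec:pattern} we assemble them into a pattern of bounded size, and in Section~\ref{sec:many} we blow up this pattern to prove the main result. The last section lists some open questions.

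\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and we often abbreviate a face $\{a,b,c\}$ by $abc$.

\subsection{Triangulated 3-manifolds}

For a finite simplicial complex $\Delta$, we denote by $f_i(\Delta)$ the number of its $i$-dimensional faces and by $\lk_\Delta(v)$ the link of a vertex $v$. The join is denoted by $*$, and a set that occurs in a join stands for the simplex on this set.

\begin{definition}
A \emph{$3$-manifold} is a connected simplicial complex in which the link of every vertex is a $2$-sphere. It is \emph{neighborly} if any two vertices form an edge.
\end{definition}

Every $3$-manifold satisfies $f_3=f_1-f_0$. For $r\ge5$, the \emph{cyclic sphere} on $\Z/r\Z$ is the boundary of the cyclic $4$-polytope with $r$ vertices. It is neighborly, and its $r(r-3)/2$ facets are the $4$-element sets of the form $\{y,y+1,z,z+1\}$.

Let $B$ be a $3$-ball that is a subcomplex of a $3$-sphere $S$ and has all its edges on $\partial B$. \emph{Sewing} a new vertex $w$ onto $B$ means replacing $B$ by $w*\partial B$. The result is a $3$-sphere, and its graph arises from that of $S$ by joining $w$ to all vertices of $B$. Sewing can be iterated.

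\begin{lemma}\label{lem:sewing}
Let $P$ be a path with at least two vertices and with last vertex $x$. Let $S$ be a $3$-sphere containing $B_0=\{a,w_0\}*P$, and let $w_1,\dots,w_k$ be new vertices. Denote by $P_t$ the path $w_{t-1},\dots,w_0$ followed by $P$, and put $B_t=\{a,w_t\}*P_t$. Then one can sew $w_{t+1}$ onto $B_t$ for $t=0,\dots,k-1$. In total, this replaces $B_0$ by
\[
B_k\ \cup\ \bigcup_{t=0}^{k-1}\Big(\{w_t,w_{t+1}\}*P_t\ \cup\ \{a,w_t,w_{t+1},x\}\Big),
\]
and it joins each new vertex $w_t$ to $a,w_0,\dots,w_{t-1}$ and to all vertices of $P$.
\end{lemma}

\begin{proof}
The boundary of $B_t$ is $a*P_{t+1}\cup w_t*P_t\cup\{a,w_t,x\}$. It contains all edges of $B_t$, and the cone over its first part is $B_{t+1}$.
\end{proof}

\subsection{Quoted results}

By Tutte \cite{Tu}, the number of isomorphism types of $2$-spheres with $r$ vertices is at most exponential in $r$. We need three more results. The first is the bound on the separation index of a $2$-sphere.

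\begin{theorem}[\cite{BDSS}]\label{thm:BDSS}
Let $S$ be a $2$-sphere with $r$ vertices. Choose $j\in\{0,\dots,r\}$ uniformly at random, and then a set of $j$ vertices uniformly at random. The expected number of connected components of the subcomplex induced on this set is at most $(r+12)/20$.
\end{theorem}

\begin{theorem}[\cite{Wi}]\label{thm:Wilson}
For every graph $H$ with at least one edge, there are arbitrarily large $q$ such that the complete graph $K_q$ is an edge-disjoint union of copies of $H$.
\end{theorem}

The third result is the case of $0/1$ weights of a theorem of Ehard, Glock and Joos. The \emph{codegree} of two vertices of a hypergraph is the number of edges containing both, and a \emph{matching} is a set of pairwise disjoint edges.

\begin{theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $0<\delta<1$, $r\ge2$ and $\theta=\delta/(50r^2)$, and let $D$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with at most $\exp(D^{\theta^2})$ edges, degrees at most $D$ and codegrees at most $D^{1-\delta}$. Suppose we are given at most $\exp(D^{\theta^2})$ sets of edges, each of size at least $D^{1+\delta}$. Then $\cH$ has a matching $M$ with $|M\cap Z|\ge(1-D^{-\theta})|Z|/D$ for each of these sets $Z$.
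\end{theorem}

\section{The upper bound}
\label{sec:upper}

We describe a $3$-manifold by its vertex links and a short list of identifications.

\begin{theorem}\label{thm:upper}
There is a constant $K$ such that the number of $3$-manifolds on $[n]$ with at most $e$ edges is at most $K^{n^2}n^{e/5}$. In particular, $\m(n)\le K^{n^2}n^{n^2/10}$.
\end{theorem}

\begin{proof}
We may assume $e\le\binom n2$. Let $\Delta$ be such a manifold. Given a linear order $\prec$ on $[n]$, let $L_v$ be the subcomplex of $\lk_\Delta(v)$ induced on the vertices preceding $v$. If $\prec$ is uniformly random, then the vertex set of $L_v$ is distributed as in Theorem~\ref{thm:BDSS}. Hence we can fix an order for which the total number $\mu$ of components of the complexes $L_v$ satisfies
\[
\mu\le\sum_{v}\frac{\deg v+12}{20}\le\frac{e}{10}+\frac{3n}{5}.
\]

A \emph{flag} is an ordered facet $(v_0,v_1,v_2,v_3)$. There are $24f_3(\Delta)\le12n^2$ flags. For $i=0,1,2$, let $\sigma_i$ be the involution on flags that swaps $v_i$ and $v_{i+1}$. Let $\sigma_3$ replace $v_3$ by the other vertex that forms a facet with $v_0v_1v_2$.

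Fix a standard copy of each isomorphism type of $2$-spheres, and identify every vertex link of $\Delta$ with its standard copy. We record the order $\prec$, the type of each link, and the vertex set of $L_v$ inside the standard copy. By Tutte's bound there are $2^{O(n^2)}$ possibilities for these data. The flags beginning with $v$ are now named by the ordered triangles of the standard copy of $\lk_\Delta(v)$. So the data determine the first entry of each flag as well as $\sigma_1,\sigma_2,\sigma_3$. For each component of each $L_v$, we select by a fixed rule a flag $(v,u,\cdot,\cdot)$ with $u$ in that component, and we record the name of its image under $\sigma_0$. This adds at most $(12n^2)^\mu\le 2^{O(n^2)}n^{e/5}$ possibilities.

We claim that the record determines $\sigma_0$. Assume inductively that $\sigma_0$ is known on all flags whose first two entries precede $v$. Since links of edges are cycles, the flags beginning with $(v,u)$ form one orbit under $\sigma_2$ and $\sigma_3$. Both commute with $\sigma_0$, so $\sigma_0$ is known on all these flags once it is known on one. Now let $uu'$ be an edge of $L_v$, and consider a flag $\phi=(v,u,u',w)$. Then
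\[
\sigma_0(\sigma_1\phi)=(u',v,u,w)=\sigma_1\sigma_0\sigma_1(\sigma_0\phi).
\]
On the right-hand side, the middle $\sigma_0$ is applied to $(u,u',v,w)$, where it is known. Thus, knowing $\sigma_0$ on the flags beginning with $(v,u)$ gives it on those beginning with $(v,u')$. Starting from the recorded flags, we obtain $\sigma_0$ on all flags beginning with $(v,u)$ for $u\prec v$, and hence on their images. This completes the induction.

The vertices of a flag $\phi$ are the first entries of $\phi$, $\sigma_0\phi$, $\sigma_0\sigma_1\phi$ and $\sigma_0\sigma_1\sigma_2\phi$. So the record determines $\Delta$.
\end{proof}

\section{Pinched manifolds}
\label{sec:pinched}

Our construction passes through complexes that are singular at their vertices. In this section we introduce two operations on such complexes, and we construct two kinds of spheres with prescribed graphs.

\subsection{Handles and folds}

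\begin{definition}
A \emph{pinched manifold} is a simplicial complex in which every vertex link is a non-empty disjoint union of $2$-spheres. These spheres are called the \emph{sheets} at the vertex. A facet $F\ni v$ \emph{belongs} to the sheet at $v$ that contains $F\setminus\{v\}$.
\end{definition}

A union of pinched manifolds without common edges is a pinched manifold, because the links of a common vertex have disjoint vertex sets.

The \emph{prism} between two disjoint ordered triples $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ is the $3$-ball with facets $a_1b_1b_2b_3$, $a_1a_2b_2b_3$ and $a_1a_2a_3b_3$. Its boundary consists of the triangles $a_1a_2a_3$, $b_1b_2b_3$ and an annulus, which we call its \emph{side}.

\begin{definition}
Let $\Delta$ be a pinched manifold.
\begin{itemize}
\item[(i)] Let $F=(a_1,\dots,a_4)$ and $G=(b_1,\dots,b_4)$ be disjoint ordered facets such that none of the ten pairs $a_ib_j$ with $i\le j$ is an edge. \emph{Attaching a handle} between $F$ and $G$ means replacing these two facets by the four prisms between $(a_i,a_j,a_k)$ and $(b_i,b_j,b_k)$, where $i<j<k$. The ten pairs are the \emph{edges of the handle}.
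\item[(ii)] Let $F=(v,a_1,a_2,a_3)$ and $G=(v,b_1,b_2,b_3)$ be ordered facets that belong to different sheets at $v$, such that none of the six pairs $a_ib_j$ with $i\le j$ is an edge. \emph{Folding} $F$ and $G$ means replacing them by the prism between $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ together with the cone from $v$ over its side.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:operations}
Both operations yield pinched manifolds. They remove no faces other than $F$ and $G$, and the new edges are the ten, respectively six, specified pairs. A fold merges the sheets of $F$ and $G$ at $v$. Apart from this, sheets are only subdivided: at a vertex of $F$ (or $G$), the new facets belong to the sheet to which $F$ (or $G$) belonged.
\end{lemma}

\begin{proof}
In both cases every inserted face is a proper face of $F$ or $G$, or it contains one of the specified pairs and is therefore new.

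The four prisms in (i) form the staircase triangulation of $\partial F\times[0,1]$. The link of $a_i$ in it is a disk that is bounded by the boundary of the triangle $F\setminus\{a_i\}$, and whose interior vertices were not adjacent to $a_i$ before. So one triangle of $\lk_\Delta(a_i)$ is subdivided. The same holds for $b_j$.

In (ii), the link of $a_i$ in the prism is a disk whose boundary consists of the edge $a_ja_k$, where $\{i,j,k\}=[3]$, and a path in the side. Coning this path from $v$ gives a subdivision of the triangle $va_ja_k$. Again the same holds for $b_j$. At $v$, a triangle is removed from each of two disjoint $2$-spheres, and the holes are joined by an annulus. This gives one $2$-sphere.
\end{proof}

\subsection{Absorbers and the backbone}

The next lemma provides a sparse graph to which any one of quadratically many edges can be added. A \emph{system of private facets} of a complex assigns to each vertex a facet containing it, in such a way that different vertices get different facets.

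\begin{lemma}\label{lem:absorber}
Let $X$ and $Y$ be disjoint cycles. There is a graph $A$ that consists of $X$, $Y$, eight further vertices, and some edges incident to these eight vertices, with the following property. The graph $A$, as well as each graph $A\cup\{xy\}$ with $x\in X$ and $y\in Y$, is the graph of a $3$-sphere, and all these spheres have a common system of private facets.
\end{lemma}

\begin{proof}
Fix vertices $x\in X$ and $y\in Y$. Apply Lemma~\ref{lem:sewing} with $k=3$ to the sphere $X*\partial\{a,c,w_0\}$ and a Hamiltonian path of $X$ that ends in $x$. The graph of the resulting sphere does not depend on $x$. The sphere contains $\{a,c\}*X$, $\{c,w_0\}*X$ and the facets
\[
aw_0w_1x,\qquad aw_0w_1w_3,\qquad aw_1w_2w_3,\qquad w_0w_1w_2w_3 .
\]
Build a second sphere in the same way from $Y$ and $y$, using the same vertices $a,w_0,w_1,w_3$, but new vertices $c',w_2'$ in place of $c,w_2$. Let $S$ be the connected sum of the two spheres along $aw_0w_1w_3$. Its graph $A$ is independent of $x$ and $y$. Replacing the facets $aw_0w_1x$ and $aw_0w_1y$ of $S$ by $\{x,y\}*\partial\{a,w_0,w_1\}$ is a bistellar flip, and it gives a sphere with graph $A\cup\{xy\}$.

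To define the private facets, orient both cycles. A vertex of $X$ with outgoing edge $e$ gets $\{a,c\}\cup e$, and a vertex of $Y$ with outgoing edge $e$ gets $\{c',w_0\}\cup e$. The vertices $c,w_0$ get two facets of $\{c,w_0\}*X$, and $a,c'$ get two facets of $\{a,c'\}*Y$. Finally, $w_1,w_2,w_2',w_3$ get $aw_1w_2w_3$, $w_0w_1w_2w_3$, $w_0w_1w_2'w_3$, $aw_1w_2'w_3$, respectively. These facets occur in all our spheres.
\end{proof}

We call $A$ an \emph{absorber} on $X$ and $Y$. The eight further vertices are its \emph{hubs}, and the spheres in the lemma are its \emph{versions}.

Later, most vertices will be divided into classes of prime size $p$. The following sphere, which we call the \emph{backbone}, takes care of all pairs that do not join two different classes.

\begin{lemma}\label{lem:backbone}
Fix positive integers $q$ and $k$, and let $p$ be a sufficiently large prime. Put $V_i=\{i\}\times\F_p$ for $i\in[q]$, and let $W$ be a set of $r>4q$ further vertices. There is a $3$-sphere on $W\cup V_1\cup\dots\cup V_q$ with the following properties:
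\begin{itemize}
\item[(i)] Its non-edges are exactly the pairs that join two different classes $V_i$.
\item[(ii)] It has pairwise distinct facets $G(v,t)$, where $v\in V_i$, $i\in[q]$ and $t\in[k]$, such that $v\in G(v,t)\subset V_i$.
\item[(iii)] For each $t$ there is a set $D_t\subset\F_p\setminus\{0\}$ of at most nine elements such that, for $v=(i,z)$, the other vertices of $G(v,t)$ have the form $(i,z+\delta)$ with $\delta\in D_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the cyclic sphere on $W=\Z/r\Z$. For $i\in[q]$, list the elements of $W$ as
\[
i,\ i+1,\ i-1,\ i+2,\ i-2,\ \dots
\]
Any four consecutive terms form a facet, and these facets form a stacked ball $Z_i$ with vertex set $W$. The sum of the elements of each of them is $4i$ or $4i+2$. Since $r>4q$, the balls $Z_i$ have no common facets, and we can modify them independently.

All edges of $Z_i$ lie on its boundary. The terms in odd positions, followed by the terms in even positions in reverse order, form a Hamiltonian cycle of $\partial Z_i$. It bounds a disk $N\subset\partial Z_i$ without interior vertices. Sew $a=(i,p-1)$ onto $Z_i$, and then $w_0=(i,0)$ onto $a*N$. The new sphere contains $\{a,w_0\}*\partial N$. Now apply Lemma~\ref{lem:sewing} with a Hamiltonian path of $\partial N$ and with $w_z=(i,z)$ for $1\le z\le p-2$. Doing this for every $i$ gives (i).

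We list vertices of $V_i$ by their second coordinates. By Lemma~\ref{lem:sewing}, the sets
\[
G((i,z),t)=\begin{cases}
\{z,\,z+1,\,z+2t,\,z+2t+1\} & \text{if } 0\le z<p/2,\\
\{z-2t-2,\,z-2t-1,\,z-1,\,z\} & \text{if } p/2<z\le p-2,\\
\{t,\,t+1,\,p-2,\,p-1\} & \text{if } z=p-1
\end{cases}
\]
are facets. They are pairwise distinct, since the distance between the first and the third element is $2t$ in the first case and $2t+1$ in the second. Each case contributes three elements to $D_t$.
\end{proof}

\section{The pattern}
\label{sec:pattern}

The aim of this section is to construct a graph $H$, independent of $n$, whose edges will prescribe how the pairs between two classes are used. Almost all its edges will be edges of handles. We begin with these.

\begin{lemma}\label{lem:tower}
For every $R\ge0$ there are pinched manifolds $E_0,\dots,E_R$ on the same $b$ vertices, and sets $\cF_t$ of facets of $E_t$, such that:
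\begin{itemize}
\item[(i)] $E_0$ is a disjoint union of boundaries of $4$-dimensional cross-polytopes, equipped with a system of private facets, and $\cF_0$ consists of its $b$ other facets.
\item[(ii)] $E_t$ arises from $E_{t-1}$ by splitting $\cF_{t-1}$ into pairs and attaching a handle for each pair, and $\cF_t$ is the set of new facets.
\item[(iii)] The graph of $E_R$ is $5$-colorable.
\end{itemize}
Altogether, the handles have $(6^R-1)b$ edges.
\end{lemma}

\begin{proof}
For $R=0$ take one cross-polytope. It has $8$ vertices and $16$ facets, and private facets exist by Hall's theorem.

Suppose the complexes are given for $R$, with colors in $\Z/5\Z$. Take one disjoint copy of them for every subset $J\subseteq\cF_R$, and add $1$ to all colors of that copy if $|J|$ is odd. For $F\in\cF_R\setminus J$, pair the facet $F$ in copy $J$ with the facet $F$ in copy $J\cup\{F\}$. Any two copies are joined by at most one pair, so all the handles can be attached. Two paired facets have exactly three colors in common. Order them as $(a_1,\dots,a_4)$ and $(b_1,\dots,b_4)$ so that $b_j$ has the color of $a_{j+1}$ for $j\le3$. Then $a_i$ and $b_j$ have different colors for $i\le j$, and the coloring remains proper.

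A handle creates twelve facets. Hence $|\cF_t|=6^tb$, and round $t$ adds $5\cdot 6^{t-1}b$ edges.
\end{proof}

By taking disjoint copies, we can make $b$ arbitrarily large without changing $R$ or the maximum degree of $E_R$.

The graph $H$ will contain three kinds of \emph{spheres}: the cross-polytopes of $E_0$, absorbers, and cyclic spheres. All of them carry private facets. In a cyclic sphere we assign $\{z,z+1,z+2,z+3\}$ to $z$, and we call its remaining facets \emph{spare}. Different spheres may share vertices. A \emph{node} is a vertex together with one of the spheres containing it, and we regard a facet of a sphere as a set of nodes. The following subgraphs reserve the edges that are needed to merge sheets.

\begin{definition}\label{def:connector}
Let $v$ be a node with private facet $F=(v,a_2,a_3,a_4)$. Let $T=(b_1,\dots,b_4)$, $T'=(b'_1,\dots,b'_4)$ and $T''=(b''_1,\dots,b''_4)$ be spare facets such that $F,T,T',T''$ have pairwise no common vertex. The corresponding \emph{connector} of $v$ consists of $36$ edges:
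\begin{itemize}
\item[(C1)] the edges of a handle between $F$ and $T$;
\item[(C2)] the edges of a handle between $(v,a_2,a_4,b_4)$ and $T'$;
\item[(C3)] the edges $b_ib'_j$ with $1\le i\le j\le3$;
\item[(C4)] the edges of a handle between $(v,b_1,b_2,b_4)$ and $T''$.
\end{itemize}
\end{definition}

Note that the handle (C1) creates the two facets used in (C2) and (C4). Moreover, the three handles create the facets
\[
P=(v,b_1,b_2,b_3),\qquad P'=(v,b'_1,b'_2,b'_3),\qquad P''=(v,b''_1,b''_2,b''_3).
\]

\begin{proposition}\label{prop:pattern}
Let $C$ be a positive integer and $\epsilon>0$. There is a graph $H$, with a partition of its vertex set into parts, that is the edge-disjoint union of
\begin{itemize}
\item[(a)] the graph of a complex $E_R$ as in Lemma~\ref{lem:tower};
\item[(b)] for any two parts, $C$ absorbers whose cycles have these parts as vertex sets and whose hubs are not vertices of $E_R$;
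\item[(c)] the graphs of some cyclic spheres;
\item[(d)] one connector for each node, where no spare facet is used twice.
\end{itemize}
Every edge in (a) and (d) joins two different parts. The handles of $E_R$ account for at least a $(1-\epsilon)$-fraction of the edges of $H$.
\end{proposition}

\begin{proof}
Put $\chi=7000$ and $s=50\chi C$. We take $R$ large in terms of $C$ and $\epsilon$, and then $b$ large. Below, ``bounded'' means bounded independently of $b$. The parts are sets $Q_1,\dots,Q_\chi$ of size $b$.

For (a), place the color classes of $E_R$ in $Q_1,\dots,Q_5$. Each has at most $b/4$ vertices, since it meets each cross-polytope in at most two.

For (b), choose $(\chi-1)C$ edge-disjoint Hamiltonian cycles in the complete graph on each part, one for every absorber that uses the part. Their union $U$ has bounded degree. Every residue modulo $7$ is a difference of two elements of $\{1,2,4\}$. So for any $j\ne k$ there is an $l$ such that $j-l$ and $k-l$ lie in $\{1,2,4\}$ modulo $7$. We take the hubs of the absorbers on $Q_j$ and $Q_k$ from $Q_l$. The sets of hubs can be chosen pairwise disjoint, independent in $U$, and disjoint from $E_R$. Two absorbers could then share only an edge that joins a hub of one to a hub of the other in a different part. This does not happen, because $\{1,2,4\}$ is disjoint from its negative modulo $7$.

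For (c), choose greedily in each part disjoint $s$-element sets that are independent in $U$, contain no hubs, and cover at least half of the part. Put a cyclic sphere on each of them. Their vertices, of which there are at least $\chi b/2$, all lie in the same number of spare facets. The number of nodes is at most
\[
b+\chi b+\binom{\chi}{2}C(2b+8)\le 2\chi^2Cb,
\]
whereas the number of spare facets is at least $\chi b(s-5)/4>12\chi^2Cb$.

For (d), we treat the nodes one after another. First we check that no degree ever exceeds $27b$. A hub has at most $2b+7$ neighbors in its absorber and lies in at most $2b+8$ of its private facets, and each connector has maximum degree $12$. This contributes at most $26b+103$. All other contributions to a degree are bounded. Indeed, $E_R$ has bounded degree, each vertex lies in a bounded number of spheres, and it has bounded degree in every sphere in which it is not a hub.

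Given a node with private facet $F$, we choose $T,T',T''$ in turn. Call a vertex \emph{blocked} if it is adjacent to, or in the same part as, a vertex of $F$ or of a spare facet already chosen for this node. There are at most $12\cdot28b$ blocked vertices. Hence the fraction of spare facets that contain a blocked vertex is at most
\[
\frac{4\cdot 336\,b}{\chi b/2}<\frac12 .
\]
Fewer than half of the spare facets are ever used. So we can always choose an unused spare facet without blocked vertices. The edges of the connector are then new, and they join different parts.

Finally, the number of edges of $H$ that do not belong to the handles of $E_R$ is at most $b$ times a constant that depends only on $C$. The handles have $(6^R-1)b$ edges. This proves the last claim.
\end{proof}

\section{Many neighborly manifolds}
\label{sec:many}

We now replace each vertex of the pattern by a class of $p$ vertices. First we show that one handle of the pattern can be lifted in very many ways.

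\subsection{Lifting a handle}

\begin{definition}
Consider four disjoint sets of $p$ vertices each. An \emph{$\eta$-array} on them is a subset of their product such that any two of its members agree in at most one coordinate, and every vertex lies in at least $(1-\eta)p$ members.

Let $A$ and $B$ be $\eta$-arrays on eight disjoint sets. A set $M\subseteq A\times B$ is an \emph{$\eta'$-pairing} if
\begin{itemize}
\item[(i)] no member of $A$ or $B$ occurs twice in $M$;
\item[(ii)] the pairs $a_ib_j$, for $(a,b)\in M$ and $i\le j$, are all distinct;
\item[(iii)] each of the $8p$ vertices lies in at least $(1-\eta')p$ members of $M$.
\end{itemize}
\end{definition}

Suppose that $A$ and $B$ consist of facets, and that we attach a handle for each member of an $\eta'$-pairing. Then the new facets of each of the twelve types form an $\eta'$-array. Indeed, any two coordinates of a new facet determine the member of $M$, by (i) if they come from the same array and by (ii) otherwise. Furthermore, in each of the ten complete bipartite graphs involved, the unused pairs form a graph of maximum degree at most $\eta'p$.

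\begin{lemma}\label{lem:pairings}
For every $0<\gamma<1$ there is a $\kappa>0$ with the following property. If $p$ is sufficiently large and $p^{-\kappa}\le\eta\le1/10$, then any two $\eta$-arrays on eight disjoint sets have at least
\[
\tfrac12\,p^{(2-\gamma)(1-5\eta)p^2}
\]
different $5\eta$-pairings.
\end{lemma}

\begin{proof}
Let $\theta$ be the constant of Theorem~\ref{thm:EGJ} for $\delta=1/2$ and $r=12$, and put $\kappa=\gamma\theta$. Let $A$ and $B$ be the arrays. Consider the $12$-uniform hypergraph $\cH$ that has, for every $(a,b)\in A\times B$, an edge consisting of $a$, $b$ and the ten pairs $a_ib_j$ with $i\le j$. Its matchings are the sets satisfying (i) and (ii).

An array has at most $p^2$ members. At most $p$ of them have one prescribed coordinate, and at most one has two prescribed coordinates. Hence the degrees of $\cH$ are at most $p^2$. Two distinct vertices of $\cH$ in a common edge $(a,b)$ determine one of $a,b$ and at least one coordinate of the other. So the codegrees are at most $p$. Each of the $8p$ original vertices occurs in at least $(1-\eta)^2p^3$ elements of $A\times B$.

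Keep each edge of $\cH$ independently with probability $\rho=p^{\gamma-2}$. By Chernoff's bound and a union bound, the following holds with probability at least $1/2$: all degrees are at most $D=(1+p^{-\gamma/3})p^\gamma$, all codegrees are at most $D^{1/2}$, and for each original vertex $u$, the set $Z_u$ of kept edges in which $u$ occurs satisfies
\[
|Z_u|\ge(1-p^{-\gamma/3})(1-\eta)^2p^{1+\gamma}\ge D^{3/2}.
\]
In this case Theorem~\ref{thm:EGJ} gives a matching $M$ of kept edges with
\[
|M\cap Z_u|\ge(1-D^{-\theta})|Z_u|/D\ge(1-\eta)^5p\ge(1-5\eta)p
\]
for all $u$. This is a $5\eta$-pairing.

On the other hand, a given $5\eta$-pairing has at least $(1-5\eta)p^2$ members, so it is kept with probability at most $\rho^{(1-5\eta)p^2}$. The claim follows.
\end{proof}

\subsection{The construction}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
As $n\to\infty$, one has
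\[
\mn(n)=n^{(1/10+o(1))n^2}\qquad\text{and}\qquad \m(n)=n^{(1/10+o(1))n^2}.
\]
In particular, $\log\mn(n)/\log\m(n)$ tends to $1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to bound $\mn(n)$ from below. Fix $0<\epsilon<1$. Let $\kappa$ be given by Lemma~\ref{lem:pairings} for $\gamma=\epsilon$, and put $f=\lceil3/\kappa\rceil$ and $C=2f^2$. Let $H$ be the graph of Proposition~\ref{prop:pattern} for $C$ and $\epsilon$. Using Theorem~\ref{thm:Wilson}, fix $q\ge1/\epsilon$ and a decomposition of the complete graph on $[q]$ into copies of $H$. Number the nodes of all these copies consecutively, and write $t(v)\in[k]$ for the number of the node $v$. All these data are independent of $n$.

For large $n$, let $p$ be the largest prime with $qp<n-4q$. By the prime number theorem, $qp=(1-o(1))n$. We regard $[q]$ as a subset of $\F_p$, and we start with the backbone of Lemma~\ref{lem:backbone} on $n$ vertices. It remains to cover, for each edge $ij$ of $K_q$, the pairs in $V_i\times V_j$. We say that these pairs lie \emph{over} $ij$. Steps 1 to 4 are carried out separately for each copy of $H$, and they create only edges that lie over this copy.

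The construction depends on a \emph{shift} $c_i\in\F_p$ for each vertex $i$ of $H$, to be chosen in Step 4. For a node $u$ at the vertex $i$, let $c_u=0$ if $u$ belongs to an absorber and $c_u=c_i$ otherwise. For $(x,y)\in\F_p^2$ put
\[
u(x,y)=(i,\;x+iy+c_u)\in V_i .
\]
We apply this notation also to facets and spheres. If $u$ and $u'$ are nodes at different vertices $i$ and $j$, then
\begin{equation}\label{eq:bijection}
\F_p^2\to V_i\times V_j,\quad (x,y)\mapsto\big(u(x,y),u'(x,y)\big)\quad\text{is a bijection.}
\end{equation}

\smallskip
\noindent{\sf Step 1: Spheres.}
For every sphere $S$ of $H$ and every $(x,y)$, add $S(x,y)$. For an absorber we use, for the moment, a version without an additional edge. By \eqref{eq:bijection}, these spheres are edge-disjoint, and they cover all pairs over their edges. So we have a pinched manifold. The sheets at a vertex of $V_i$ are the sheet of the backbone and one sheet $(v,y)$ for every node $v$ at $i$ and every $y\in\F_p$.

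\smallskip
\noindent{\sf Step 2: Handles.}
Assume first that all shifts are zero. For $F\in\cF_0$, the facets $F(x,y)$ form a $0$-array, and hence a $p^{-\kappa}$-array. Suppose that every $F\in\cF_{t-1}$ has been assigned a $5^{t-1}p^{-\kappa}$-array of facets. For each handle of $E_t$ between two members of $\cF_{t-1}$, choose a $5^tp^{-\kappa}$-pairing of their arrays and attach the corresponding handles. This assigns $5^tp^{-\kappa}$-arrays to the members of $\cF_t$. By Lemma~\ref{lem:pairings}, each handle of $E_R$ offers at least
\begin{equation}\label{eq:choices}
p^{(2-\epsilon-o(1))p^2}
\end{equation}
choices, whatever was chosen before. Over each edge of a handle of $E_R$, the uncovered pairs form a graph of maximum degree at most $5^Rp^{1-\kappa}$.

For general shifts, we translate all chosen pairings by adding $c_i$ to the second coordinate in $V_i$. This agrees with the translation of the cross-polytopes in Step 1.

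\smallskip
\noindent{\sf Step 3: Removing the singularities.}
Let $v$ be a node at the vertex $i$. We use the notation of Definition~\ref{def:connector} and of the paragraph following it. For every $(x,y)$, attach the handles (C1) and (C2), with each node $u$ replaced by $u(x,y)$. By \eqref{eq:bijection} this is possible, and it covers all pairs over these twenty edges.

Observe that $v(x-i,y+1)=v(x,y)$. For every $(x,y)$ with $y\ne-1$, fold
\[
P(x,y)\quad\text{and}\quad P'(x-i,y+1).
\]
Over an edge $jl$ of type (C3), with $j$ in $T$ and $l$ in $T'$, this fold creates the pair with second coordinates
\begin{equation}\label{eq:fold}
x+jy+c_j\qquad\text{and}\qquad x-i+l(y+1)+c_l .
\end{equation}
Since $j\ne l$, different $(x,y)$ give different pairs. At every vertex of $V_i$, these folds merge the sheets $(v,0),(v,1),\dots,(v,p-1)$ along a path.

Next, let $Y_v$ be the set of the elements $\delta/(i-l)$, where $\delta\in D_{t(v)}$ and $l$ is the vertex of $b''_1$, $b''_2$ or $b''_3$. It has at most $27$ elements, does not contain $0$, and does not depend on the shifts. Attach the handle (C4) for every $(x,y)$ with $y\notin Y_v$. Then, for every $x$, fold
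\[
P''(x,0)\quad\text{and}\quad G\big(v(x,0),t(v)\big).
\]
The edges created by this fold lie over the three edges $il$ and have second coordinates $x+c_v+\delta$ and $x+c_l$, with $\delta\in D_{t(v)}$. They are different for different $x$. Under \eqref{eq:bijection} they correspond to points of $\F_p^2$ with second coordinate $\delta/(i-l)\in Y_v$, so the handles (C4) have not used them. At every vertex of $V_i$, such a fold merges the sheet $(v,0)$ with the sheet of the backbone.

Taken over all nodes $v$, the folds at a given vertex form a spanning tree on its original sheets. By Lemma~\ref{lem:operations}, each fold is therefore applied to two different sheets, and exactly one sheet remains in the end. As the backbone is connected and contains all vertices, we have obtained a $3$-manifold.

\smallskip
\noindent{\sf Step 4: Absorbing the missing edges.}
The pairs that are still missing lie over edges of handles of $E_R$, or over connector edges of type (C3) or (C4). Define the \emph{line} $\ell(x,y)$ of \emph{slope} $y$ as the set of the vertices $(i,x+iy)$, where $i$ runs through the vertices of $H$. Every missing pair lies on exactly one line. We claim that, for any choices in Step 2, there are shifts for which no line contains more than $C$ missing pairs. To see this, choose the shifts independently and uniformly at random.

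Consider first the edges of the handles of $E_R$. Fix a line $\ell(x,y)$ and a forest consisting of $f$ such edges. Undoing the translation in Step 2 moves the vertices of the line to the vertices $(i,x+iy-c_i)$, which are independent and uniformly distributed. Exposing them along the forest, we see that the pairs of the line over all $f$ edges are missing with probability at most
\[
(5^Rp^{-\kappa})^f=O(p^{-3}).
\]
There are $p^2$ lines and a bounded number of forests. So with probability $1-O(1/p)$ this happens for no line and no forest. A graph without a forest of $f$ edges has fewer than $2f$ non-isolated vertices. Thus each line then contains at most $\binom{2f}{2}$ missing pairs of this kind.

Now consider a connector edge of type (C3) or (C4). It joins a node $u$ at a vertex $j$ to a node of $T'$ or $T''$ at a vertex $l$. The missing pairs over it are the pairs \eqref{eq:fold} with $y=-1$, or they are among those that correspond to $y\in Y_v$ under \eqref{eq:bijection}. In both cases they lie on lines whose slope has the form
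\begin{equation}\label{eq:slope}
\frac{c_l-c_u+d}{l-j},
\end{equation}
where $d$ ranges over at most $27$ values that do not depend on the shifts. Here $c_u$ is $0$ or $c_j$. So \eqref{eq:slope} is an affine function of the shifts in which $c_l$ has coefficient $1/(l-j)$. In the corresponding function for any other connector edge, the coefficient of $c_l$ is either $0$, or $1/(l-j')$ if that edge is $j'l$. Since $j'\ne j$, the two functions take the same value with probability $1/p$. Hence, with probability $1-O(1/p)$, every line contains at most one missing pair over a connector edge. As $\binom{2f}{2}+1\le C$, the claim follows.

Fix such shifts. Each missing pair on $\ell(x,y)$ lies over an edge of $H$ that joins two different parts. There are $C$ absorbers $A$ on these parts, and the vertices of $A(x,y)$ lie on $\ell(x,y)$. So we can assign different absorbers to the missing pairs on this line. We now repeat Steps 1 to 3, using for each assigned absorber the version of $A(x,y)$ that contains its missing pair. Steps 2 and 3 are unaffected, since they use only the private facets of the absorbers and do not create any of the added edges. The result is a neighborly $3$-manifold with $n$ vertices.

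\smallskip
\noindent{\sf Step 5: Counting.}
The manifold and the shifts determine the pairings chosen in Step 2. Indeed, no triangle is removed in Steps 2 and 3. Consider a triangle that lies over a triangle $\tau$ of $E_R$. It does not come from an absorber, as all triangles there contain a hub. Nor does it come from the backbone, a cyclic sphere or Step 3, as all triangles there contain an edge that does not lie over $E_R$. So it comes from a lift of the unique cross-polytope or handle of $E_R$ that created $\tau$. Now take a handle of $E_R$ between $(a_1,\dots,a_4)$ and $(b_1,\dots,b_4)$. Different lifts of it have no new edge in common. Therefore each lift is recovered from its edge over $a_1b_1$ by following the triangles over $a_1b_1b_j$ for $j=2,3,4$, and then those over $a_1a_ib_4$ for $i=2,3,4$.

The copies of $E_R$ have at least $\frac{1-\epsilon}{10}\binom q2$ handles in total, and there are only $p^{O(1)}$ choices of shifts. Using \eqref{eq:choices}, $q\ge1/\epsilon$ and $qp=(1-o(1))n$, we obtain
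\[
\log\mn(n)\ \ge\ \frac{1-\epsilon}{10}\binom q2\big(2-\epsilon-o(1)\big)p^2\log p\ \ge\ \Big(\frac{(1-\epsilon)^3}{10}-o(1)\Big)n^2\log n .
\]
Since $\epsilon$ was arbitrary, this finishes the proof.
\end{proof}

Comparing with the bound for manifolds with fewer edges gives information on a typical triangulation.

\begin{corollary}\label{cor:typical}
Let $0<\delta<1$. The probability that a uniformly random $3$-manifold on $[n]$ has at most $(1-\delta)\binom n2$ edges is $n^{-(\delta/10+o(1))n^2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:upper}, the number of these manifolds is at most $n^{((1-\delta)/10+o(1))n^2}$. Conversely, take a neighborly $3$-manifold on $[n']$, where $n'$ is maximal with $\binom{n'}2+4n\le(1-\delta)\binom n2$, and add the other vertices by subdividing facets. Each subdivision adds four edges, and the original manifold is recovered by undoing the subdivisions. Since $n'=(\sqrt{1-\delta}-o(1))n$, Theorem~\ref{thm:main} gives the matching lower bound. It remains to divide by $\m(n)$.
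\end{proof}

\section{Open questions}

We end with some questions suggested by our results.

Every $3$-manifold with $n$ vertices satisfies $10\beta_1\le\binom{n-4}{2}$, where $\beta_1$ is the first Betti number over $\F_2$ (see \cite{NS}). The manifolds in the proof of Theorem~\ref{thm:main} are built from nearly $n^2/20$ handles. The upper bound, however, counts identifications and not homology classes.

\begin{question}
Does a uniformly random $3$-manifold on $[n]$ satisfy $\beta_1=(1/20-o(1))n^2$ with probability tending to $1$?
\end{question}

Theorem~\ref{thm:main} says nothing about the next term in the asymptotic expansions. A difference between neighborly and arbitrary manifolds could appear there, since a few missing edges can be placed in many ways.

\begin{problem}
Decide whether $\mn(n)\ge K^{-n^2}n^{n^2/10}$ for some constant $K$, and whether $\mn(n)/\m(n)\le 2^{-cn^2}$ for some $c>0$ and all large $n$.
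\end{problem}

This second-order question is closer to Kalai's original conjecture than it may seem. If the number of $3$-spheres is exponential in the number of facets (see \cite{BZ,DP} for this problem), then $\log s(4,n)$ has order $n^2$, and a factor $2^{cn^2}$ is no longer negligible.

\begin{question}
Is $s(4,n)\le 2^{o(n^2)}\sn(4,n)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaD} B.~Bagchi and B.~Datta, \emph{On stellated spheres and a tightness criterion for combinatorial manifolds}, European J. Combin. \textbf{36} (2014), 294--313.

\bibitem{BS} B.~Basak and E.~Swartz, \emph{Three-dimensional normal pseudomanifolds with relatively few edges}, Adv. Math. \textbf{365} (2020), 107035.

\bibitem{BZ} B.~Benedetti and G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. \textbf{206} (2011), 205--243.

\bibitem{Bu} B.~A.~Burton, \emph{The Pachner graph and the simplification of 3-sphere triangulations}, arXiv:1011.4169.

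\bibitem{BDSS} B.~A.~Burton, B.~Datta, N.~Singh and J.~Spreer, \emph{Separation index of graphs and stacked 2-spheres}, J. Combin. Theory Ser. A \textbf{136} (2015), 184--197.

\bibitem{CP} G.~Chapuy and G.~Perarnau, \emph{On the number of coloured triangulations of $d$-manifolds}, Discrete Comput. Geom. \textbf{65} (2021), 601--617.

\bibitem{DJ} B.~Durhuus and T.~Jonsson, \emph{Remarks on the entropy of 3-manifolds}, Nuclear Phys. B \textbf{445} (1995), 182--192.

\bibitem{DP} B.~Durhuus and M.~Pavelka, \emph{Counting triangulated 3-spheres, nuclei, and polyhedra}, arXiv:2611.16518.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. \textbf{29} (2020), 868--885.

\bibitem{GG} M.~J.~Grannell and T.~S.~Griggs, \emph{A lower bound for the number of triangular embeddings of some complete graphs and complete regular tripartite graphs}, J. Combin. Theory Ser. B \textbf{98} (2008), 637--650.

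\bibitem{JN} M.~Juhnke-Kubitzke and U.~Nagel, \emph{Squeezed complexes}, J. London Math. Soc. (2) \textbf{101} (2020), 110--135.

\bibitem{Ka} G.~Kalai, \emph{Many triangulated spheres}, Discrete Comput. Geom. \textbf{3} (1988), 1--14.

\bibitem{Ke} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{NSW} E.~Nevo, F.~Santos and S.~Wilson, \emph{Many triangulated odd-dimensional spheres}, Math. Ann. \textbf{364} (2016), 737--762.

\bibitem{NS} I.~Novik and E.~Swartz, \emph{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. \textbf{222} (2009), 2059--2084.

\bibitem{NZ} I.~Novik and H.~Zheng, \emph{Many neighborly spheres}, Math. Ann. \textbf{388} (2024), 969--984.

\bibitem{NZ-survey} I.~Novik and H.~Zheng, \emph{Neighborly spheres and transversal numbers}, arXiv:2208.02071.

\bibitem{Sh} I.~Shemer, \emph{Neighborly polytopes}, Israel J. Math. \textbf{43} (1982), 291--314.

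\bibitem{St} R.~P.~Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Studies in Appl. Math. \textbf{54} (1975), 135--142.

\bibitem{Tu} W.~T.~Tutte, \emph{A census of planar triangulations}, Canad. J. Math. \textbf{14} (1962), 21--38.

\bibitem{Wa} D.~W.~Walkup, \emph{The lower bound conjecture for 3- and 4-manifolds}, Acta Math. \textbf{125} (1970), 75--107.

\bibitem{Wi} R.~M.~Wilson, \emph{Decompositions of complete graphs into subgraphs isomorphic to a given graph}, Congr. Numer. \textbf{15} (1976), 647--659.

\end{thebibliography}
\end{document}
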